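\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{dfn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\XX}{\mc X}
\newcommand{\wh}{\widehat}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\h}{^{\operatorname{h}}}
\newcommand{\sep}{^{\operatorname{sep}}}

\title{A short proof of the local-global principle for zero-cycles over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala, and Suresh proved that a scheme of finite type over a semi-global field obeys a local-global principle for separable zero-cycles of degree one as soon as it obeys one for rational points over each finite separable extension. We give a shorter proof, in all characteristics, that needs no patching theorem, no change of model, and no Sylow theory. It applies both to patches and to points of the closed fiber, and for the latter it includes the henselian case.
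\end{abstract}

\maketitle

\section{Introduction}

A variety has a zero-cycle of degree one exactly when, for each prime $\ell$, it has a closed point of degree prime to $\ell$. One may therefore hope to derive local-global principles for zero-cycles from local-global principles for rational points over finite extensions. The difficulty is that the given local points are defined over unrelated extensions of the local fields. These have to be replaced by a single global extension whose degree is still prime to $\ell$.

Over number fields, a passage from rational points to zero-cycles is due to Liang \cite{Liang}. Here we are concerned with \emph{semi-global} fields, the function fields of curves over complete discretely valued fields. For these, local-global principles for rational points on homogeneous spaces go back to \cite{HHK09} and \cite{CPS}. The passage to zero-cycles was carried out by Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala, and Suresh in \cite{CHHKPS}. In residue characteristic zero, and under a condition on the model, it was made quantitative in \cite[Section~2.2]{HHKPS}. Both of these last two papers rely on patching over fields.

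Let $Z$ be a scheme of finite type over a semi-global field $F$. A finite set of closed points on a normal model of $F$ determines finitely many overfields $F_P$ and $F_U$, the fields of the \emph{patches}. Suppose that rational points of $Z$ obey the local-global principle for patches over every finite separable extension of $F$. The main theorem of \cite{CHHKPS} (Theorem~3.4 there) asserts that separable closed points of degree prime to $\ell$ then obey it over $F$. We reprove this in full (Theorem~\ref{thm patches}). We also obtain the version for all points of the closed fiber, treating complete and excellent henselian base rings at once (Theorem~\ref{thm points}), and the consequences for the index (Corollary~\ref{cor index}). The further results of \cite{CHHKPS} on homogeneous spaces and discrete valuations are not revisited.

We keep the plan of \cite{CHHKPS}: descend each local point separately, and then take a tensor product. The simplification lies in the two descent steps.

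For the fields $F_U$, the original argument blows up the model, constructs compatible algebras at the branches and boundary points of $U$, and glues them by the patching theorem for \'etale algebras (Propositions~2.3 and~2.4 there, extending \cite[Proposition~3.5]{HHK15b}). We observe instead that, by Weierstrass division, a formal function along $U$ is congruent to a rational function modulo \emph{any} nonzero formal function. So it is enough to perturb a minimal polynomial. The perturbation is Krasner's classical idea, applied in the topology defined by all nonzero ideals; for that topology on henselian local domains see \cite{JWY}. A related preparation theorem was obtained by patching in \cite{HHK13}, but we do not need it.

For the fields $F_P$, the original argument applies Artin approximation to a symmetric power of $Z$, and then compares Sylow subgroups in a Galois closure (statements 2.6--2.10 there). We retain Artin's theorem, in the same form; it is the only deep input to our two theorems. The rest is replaced by a Weil restriction, which turns a local extension of degree $d$ into a global \'etale algebra whose degree is a power of $d$. In particular, the prime $\ell$ plays no role in either descent step.

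Section~\ref{descent sec} treats descent, first from $F_U$ (Subsection~\ref{U subsec}) and then from $F_P$ (Subsection~\ref{P subsec}). Section~\ref{lgp sec} deduces the local-global principles, for patches (Subsection~\ref{patches subsec}) and for points (Subsection~\ref{points subsec}).

\section{Descent results}\label{descent sec}

We use the notation of \cite{CHHKPS}, which originates in \cite{HH}, \cite{HHK09}, and \cite{HHK15b}.

\begin{dfn}
Throughout, $T$ is an excellent henselian discrete valuation ring with uniformizer $t$ and residue field $k$, and $F$ is a function field in one variable over the fraction field of $T$. The field $F$ is \emph{semi-global} when $T$ is complete. We fix a \emph{normal model} $\XX$ of $F$, meaning a normal integral flat projective $T$-curve with function field $F$, and we write $X$ for its closed fiber.
\end{dfn}

\begin{notation}\label{notn}
For any point $P\in X$, closed or not, put $R_P=\mc O_{\XX,P}$. Its maximal ideal, henselization, and completion are $\mathfrak m_P$, $R_P\h$, and $\wh R_P$. By excellence $\wh R_P$ is a domain, and $F_P$ denotes its fraction field.

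When $T$ is complete, $\mc P$ denotes a finite set of closed points of $X$ with at least one point on each irreducible component, and $\mc U$ is the set of connected components of $X\smallsetminus\mc P$. For $U\in\mc U$, put $R_U=\bigcap_{P\in U}R_P\subset F$. Its $t$-adic completion $\wh R_U$ is a domain (\cite[Proposition~3.4]{HHK15b}), whose fraction field is denoted by $F_U$.
\end{notation}

An \emph{\'etale algebra} over a field is a finite product of finite separable extensions, and its \emph{degree} is its dimension. We often use that if an $F$-scheme has a point over an $F$-algebra $A$, then it has one over every $F$-algebra to which $A$ maps.

\subsection{Descent of field extensions from $F_U$}\label{U subsec}

In this subsection $T$ is complete, and $T\{x\}$ is the $t$-adic completion of $T[x]$. We begin with the standard description of $\wh R_U$.

Since $\mc P$ meets every component of $X$, it is the fiber over $\infty\in\mathbb P^1_k$ of a finite $T$-morphism $\XX\to\mathbb P^1_T$ (\cite[Proposition~3.3]{HHK15a}). The preimage of $\mathbb A^1_T$ is $\Spec(B)$ for a finite $T[x]$-algebra $B$, and its closed fiber is the disjoint union of the sets $U\in\mc U$. Let $I\subset B$ be the ideal of $U$. The ideal of denominators of an element of $R_U$ is comaximal with $I$, so $R_U=(1+I)^{-1}B$. Hence $R_U/t^nR_U$ is the direct factor of $B/t^nB$ supported on $U$, and
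\[
B\otimes_{T[x]}T\{x\}=\varprojlim B/t^nB=\prod_{U\in\mc U}\wh R_U .
\]
In particular, $\wh R_U$ is generated as a $T\{x\}$-module by finitely many elements of $R_U$.

\begin{lemma}\label{density}
If $U\in\mc U$ and $a\in\wh R_U$ is nonzero, then $\wh R_U=R_U+a\wh R_U$.
\end{lemma}

\begin{proof}
Let $b\in T\{x\}$ be the constant term of an integral equation of least degree for $a$ over $T\{x\}$. Then $b\wh R_U\subseteq a\wh R_U$, and $b\ne0$ because $\wh R_U$ is a domain. Write $b=t^nb_0$, where $b_0$ has nonzero reduction $\bar b_0\in k[x]$. Euclidean division by $\bar b_0$, carried out modulo successive powers of $t$, expresses any element of $T\{x\}$ as a multiple of $b_0$ plus a polynomial over $T$ of degree less than $\deg\bar b_0$. (This is Weierstrass division; the remainders converge since $T$ is complete.) Therefore
\[
T\{x\}=T[x]+t^nT\{x\}=T[x]+t^n\bigl(T[x]+b_0T\{x\}\bigr)=T[x]+bT\{x\}.
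\]
Multiplying by module generators of $\wh R_U$ that lie in $R_U$ gives $\wh R_U=R_U+b\wh R_U$.
\end{proof}

We use Hensel's Lemma in the following form (\cite[Theorem~7.3]{Eis}): if a ring $S$ is $t$-adically complete, and if $g\in S[y]$ and $\theta\in S$ satisfy $g(\theta)\in t\,g'(\theta)^2S$, then $g$ has a root in $\theta+tS$.

\begin{prop}\label{descent U}
Let $U\in\mc U$. Every finite separable field extension $E_U/F_U$ is isomorphic to $E\otimes_FF_U$ for some finite separable field extension $E/F$.
\end{prop}

\begin{proof}
Choose a primitive element $\theta$ of $E_U$, scaled so that its monic minimal polynomial $f$ lies in $\wh R_U[y]$. The ring $S=\wh R_U[\theta]$ is finite free over $\wh R_U$, hence $t$-adically complete. The norm $\Delta\in\wh R_U$ of $f'(\theta)$ is nonzero by separability, and is a multiple of $f'(\theta)$ in $S$.

By Lemma~\ref{density} there is a monic $g\in R_U[y]$ with $\deg g=\deg f$ and $g\equiv f\pmod{t\Delta^2}$. Then $g'(\theta)\in f'(\theta)(1+tS)$ is a unit multiple of $f'(\theta)$, and so $g(\theta)\in t\Delta^2S\subseteq t\,g'(\theta)^2S$. Thus $g$ has a root $\theta_1\in\theta+tS$. By Nakayama's Lemma, $S=\wh R_U[\theta_1]$. So $\theta_1$ generates $E_U$ over $F_U$, and by comparing degrees, $g$ is its minimal polynomial. Take $E=F[y]/(g)$.
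\end{proof}

\subsection{Descent of points from $F_P$}\label{P subsec}

From now on $T$ need not be complete, unless stated otherwise. A separable extension of $F_P$ may fail to come from $F$ (\cite[Example~2.5]{CHHKPS}), so here only the existence of a point is descended. We pass first to a finite extension $F'$ of $F$, and then from $F'$ to $F$.

The ring $R_P\h$ is the henselization at a prime ideal of an algebra of finite type over an excellent discrete valuation ring. So Artin's theorem \cite[Theorem~1.10]{Artin} says that a solution in $\wh R_P$ of a finite system of polynomial equations over $R_P\h$ is congruent, modulo any prescribed power of $\mathfrak m_P$, to a solution in $R_P\h$. The next lemma restates this for fields. Its last assertion is needed only for Theorem~\ref{thm points}; compare \cite[Proposition~5.8]{HHK15a}.

\begin{lemma}\label{artin}
Let $P\in X$, and let $C\subseteq F_P$ be a finitely generated $F$-subalgebra. Then there is an $F$-algebra homomorphism from $C$ to a finite separable extension $F'/F$ contained in $F_P$. Moreover, $F'$ embeds over $F$ into $F_Q$ for all but finitely many points $Q$ in the closure of $P$.
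\end{lemma}

\begin{proof}
Write $C=F[a_1/a_0,\dots,a_n/a_0]$ with $a_i\in\wh R_P$ and $a_0\neq0$. Take finitely many defining relations for these generators, clear denominators, and homogenize. This gives equations over $R_P$ that are solved by $(a_0,\dots,a_n)$. Choose $c$ with $a_0\notin\mathfrak m_P^c\wh R_P$, and a solution $(a_0',\dots,a_n')$ in $R_P\h$ congruent to the given one modulo $\mathfrak m_P^c$. Then $a_0'\ne0$.

The $a_i'$ lie in $\mc O_{V,v}\subseteq R_P\h$ for some connected affine \'etale neighborhood $(V,v)\to(\XX,P)$ with trivial residue field extension. The scheme $V$ is normal, hence integral, and its function field $F'\subseteq F_P$ is finite and separable over $F$. The desired homomorphism is $a_i/a_0\mapsto a_i'/a_0'$.

Finally, the closure of $v$ maps birationally to the closure of $P$, which is a point or a curve. So all but finitely many $Q$ in the latter have a preimage $w\in V$ with the same residue field. For such $Q$ we have $\wh{\mc O}_{V,w}\cong\wh R_Q$, and hence $F'$ embeds into $F_Q$.
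\end{proof}

The second step is the classical Weil restriction (see \cite[Section~7.6]{BLR}), which for \'etale algebras can be written down directly.

\begin{lemma}\label{weil}
Let $F'/F$ be a separable field extension of degree $m$, and let $A'$ be an \'etale $F'$-algebra of degree $d$. Then there are an \'etale $F$-algebra $A$ of degree $d^m$ and an $F$-algebra homomorphism $A'\to A\otimes_FF'$.
\end{lemma}

\begin{proof}
The functor $\Sigma=\Hom_{F\text{-alg}}(-,F\sep)$ is an anti-equivalence from \'etale $F$-algebras to finite continuous $\Gal(F\sep/F)$-sets, taking tensor products to products. The restriction map $\Sigma(A')\to\Sigma(F')$ has $m$ fibers of $d$ elements each, so it has $d^m$ set-theoretic sections $s$. The Galois group permutes them by $s\mapsto\gamma s\gamma^{-1}$. Let $A$ be the \'etale algebra with this Galois set. The evaluation map $\Sigma(A)\times\Sigma(F')\to\Sigma(A')$ is equivariant, and so it defines the homomorphism.
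\end{proof}

\begin{prop}\label{descent P}
Let $P\in X$, and let $Z$ be an $F$-scheme of finite type having a point over a separable field extension $E_P/F_P$ of degree $d$. Then there is an \'etale $F$-algebra $A$, of degree a power of $d$, such that $Z(A\otimes_FF_Q)\neq\varnothing$ for $Q=P$, and also for all but finitely many $Q$ in the closure of $P$.
\end{prop}

\begin{proof}
Write $E_P=F_P[y]/(f)$ with $f$ monic. This field is the filtered union of the rings $C[y]/(f)$, where $C$ runs over the finitely generated $F$-subalgebras of $F_P$ containing the coefficients of $f$ and the inverse of its discriminant. Being of finite type, $Z$ has a point over one such ring $C[y]/(f)$.

Take $\varphi\colon C\to F'$ as in Lemma~\ref{artin}. The discriminant of $\varphi(f)$ is a unit, so $A'=F'[y]/(\varphi(f))$ is \'etale of degree $d$ over $F'$. Take $A$ as in Lemma~\ref{weil}. Whenever $F'$ embeds into $F_Q$ over $F$, the homomorphisms
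\[
C[y]/(f)\longrightarrow A'\longrightarrow A\otimes_FF'\longrightarrow A\otimes_FF_Q
\]
carry our point to a point of $Z(A\otimes_FF_Q)$.
\end{proof}

\section{Local-global principles for zero-cycles}\label{lgp sec}

Let $Z$ be a scheme of finite type over a field. A closed point of $Z$ is \emph{separable} when its residue field extension is. The \emph{index} (resp.\ \emph{separable index}) of $Z$ is the greatest common divisor of the degrees of its closed points (resp.\ separable closed points). It equals one exactly when $Z$ has a zero-cycle of degree one (resp.\ one supported on separable points).

For a prime $\ell$, the scheme $Z$ has a separable closed point of degree prime to $\ell$ if and only if it has a point over an \'etale algebra of degree prime to $\ell$. Indeed, such an algebra has a field factor $E$ of degree prime to $\ell$, and the residue field at the image of an $E$-point is a subextension of $E$. In particular, this property persists under any extension of the base field.

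\begin{dfn}
Let $\Omega$ be a collection of overfields of the base field. We say that $(Z,\Omega)$ \emph{satisfies a local-global principle} for rational points if the existence of such a point on $Z$ is equivalent to its existence on $Z_L$ for all $L\in\Omega$. The same terminology is used for separable closed points of degree prime to $\ell$, and for zero-cycles of degree one.
\end{dfn}

\begin{notation}
Put $\Omega_\XX=\{F_P: P\in X\}$, and for $T$ complete put $\Omega_{\XX,\mc P}=\{F_\xi:\xi\in\mc P\cup\mc U\}$. Given a finite separable field extension $E/F$, write $\XX_E\to\XX$ for the normalization in $E$ and $\mc P_E$ for the preimage of $\mc P$. These define collections $\Omega_{\XX_E}$ and $\Omega_{\XX_E,\mc P_E}$ of overfields $E_{\xi'}$ of $E$.
\end{notation}

If $\xi$ is a point of $X$ or an element of $\mc U$, there is the usual decomposition
\begin{equation}\label{product}
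E\otimes_FF_\xi=\prod_{\xi'}E_{\xi'},
\end{equation}
where $\xi'$ runs over the connected components of the preimage of $\xi$ in $\XX_E$ (compare \cite[Lemma~6.2]{HH}). To see this, note that the integral closure $S$ of $R_\xi$ in $E$ embeds in a finite free $R_\xi$-module. So its completion $S\otimes_{R_\xi}\wh R_\xi=\prod\wh R_{\xi'}$ is finite and torsion-free over $\wh R_\xi$, and tensoring with $F_\xi$ gives~\eqref{product}.

\subsection{Local-global principles with respect to patches}\label{patches subsec}

The following is Theorem~3.4 of \cite{CHHKPS}.

\begin{thm}\label{thm patches}
Suppose that $F$ is semi-global, with $\XX$ and $\mc P$ as in Section~\ref{descent sec}, and let $Z$ be an $F$-scheme of finite type. If $(Z_E,\Omega_{\XX_E,\mc P_E})$ satisfies a local-global principle for rational points whenever $E/F$ is a finite separable field extension, then $(Z,\Omega_{\XX,\mc P})$ satisfies one for separable closed points of degree prime to $\ell$, for each prime $\ell$.
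\end{thm}

\begin{proof}
The passage from $F$ to its overfields was noted above. Conversely, suppose that for each $\xi\in\mc P\cup\mc U$ the scheme $Z_{F_\xi}$ has a separable closed point of degree prime to $\ell$. Proposition~\ref{descent U} (for $\xi\in\mc U$) and Proposition~\ref{descent P} (for $\xi\in\mc P$) provide \'etale $F$-algebras $A_\xi$ of degree prime to $\ell$ with $Z(A_\xi\otimes_FF_\xi)\ne\varnothing$.

The \'etale algebra $\bigotimes_\xi A_\xi$ has degree prime to $\ell$, hence so does one of its field factors $E$. Every $A_\xi$ maps to $E$, so $Z(E\otimes_FF_\xi)\ne\varnothing$ for all $\xi$. By~\eqref{product}, $Z$ has a point over every field in $\Omega_{\XX_E,\mc P_E}$. The hypothesis now gives $Z(E)\neq\varnothing$, as required.
\end{proof}

\subsection{Local-global principles with respect to points}\label{points subsec}

The next statement combines Theorem~3.9(a) of \cite{CHHKPS} with its henselian extension, Proposition~3.12 there. Its proof does not pass through the fields $F_U$.

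\begin{thm}\label{thm points}
Suppose that $T$ is excellent and henselian, and let $Z$ be an $F$-scheme of finite type. If $(Z_E,\Omega_{\XX_E})$ satisfies a local-global principle for rational points whenever $E/F$ is a finite separable field extension, then $(Z,\Omega_\XX)$ satisfies one for separable closed points of degree prime to $\ell$, for each prime $\ell$.
\end{thm}

\begin{proof}
Suppose that every $Z_{F_P}$ has a separable closed point of degree prime to $\ell$. Apply Proposition~\ref{descent P} at the generic points of $X$, and then at each of the finitely many closed points that were excluded. We obtain finitely many \'etale $F$-algebras $A_i$ of degree prime to $\ell$ such that, for each $Q\in X$, some $Z(A_i\otimes_FF_Q)$ is nonempty.

Let $E$ be a field factor of $\bigotimes_iA_i$ of degree prime to $\ell$. Then $Z(E\otimes_FF_Q)\neq\varnothing$ for all $Q\in X$. By~\eqref{product} and the hypothesis, $Z(E)\neq\varnothing$.
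\end{proof}

Letting $\ell$ vary, we recover Corollaries~3.5 and~3.6 of \cite{CHHKPS}, along with the remaining parts of Theorem~3.9 and Proposition~3.12. The deduction is the one given there.

\begin{cor}\label{cor index}
Assume the hypotheses of Theorem~\ref{thm patches} and put $\Omega=\Omega_{\XX,\mc P}$, or assume those of Theorem~\ref{thm points} and put $\Omega=\Omega_\XX$.
\begin{enumerate}
\item[(a)] A prime divides the separable index of $Z$ if and only if it divides the separable index of $Z_L$ for some $L\in\Omega$.
\item[(b)] Suppose that $F$ has characteristic zero, or that $Z$ is regular and generically smooth. Then the same is true of the index, and so $(Z,\Omega)$ satisfies a local-global principle for zero-cycles of degree one.
\end{enumerate}
\end{cor}

\begin{proof}
Part~(a) restates the two theorems. In characteristic zero, (b) is the same as~(a). In the remaining case, each $L\in\Omega$ is separable over $F$, because the rings $R_\xi$ are excellent. So each $Z_L$ is again regular and generically smooth. For a nonempty scheme of finite type over a field with these two properties, the index and the separable index agree (\cite[Theorem~9.2]{GLL}), and (b) follows.
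\end{proof}

\end{document}
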